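\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{assumptionI}{Assumption I}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Si}{\Sigma_{\rm i}}
\newcommand{\So}{\Sigma_{\rm o}}
\newcommand{\umax}{u_{\rm max}}
\newcommand{\MAX}{{\rm MAX}(u)}
\DeclareMathOperator{\dv}{div}

\title[A short proof for the $p$-Laplace Serrin problem on annuli]
{A short proof of rigidity for the $p$-Laplace Serrin problem on planar annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostiniani and Bernardini proved that the solution of $\Delta_pu=-2$ on a planar
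ring-shaped domain, with zero Dirichlet data and locally constant Neumann data, is
radial if its critical set is a smooth closed curve of maximum points at which $u$
has a prescribed asymptotic expansion. We give a short proof. A suitable function of
$u$ and $|\nabla u|$ solves a linear elliptic equation, and the Hopf lemma forces it
to be constant because each boundary curve has total curvature $2\pi$. The argument
works for all $p>1$. It needs neither the expansion nor any regularity of the set of
maximum points.
\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------
\section{Introduction}

This note concerns the symmetry of solutions to the torsion problem for the
$p$-Laplacian in the plane. Given $p\in(1,\infty)$ and a bounded domain
$\Om\subset\R^2$ with smooth boundary, let $u$ be the weak solution of
\begin{equation}\label{pb}
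\begin{cases}
\Delta_pu:=\dv\big(|\nabla u|^{p-2}\nabla u\big)=-2 &\text{in }\Om,\\
u=0&\text{on }\pa\Om.
\end{cases}
\end{equation}
The domain is called \emph{ring-shaped} if $\pa\Om$ consists of an inner curve $\Si$
and an outer curve $\So$. Then $u$ is the velocity of a power-law fluid in steady
laminar flow along a hollow pipe of cross section $\Om$. Asking that $|\nabla u|$ be
locally constant on $\pa\Om$ amounts to asking that the shear stress be uniform on
each wall.

For $p=2$, Serrin \cite{Serrin} showed that $|\nabla u|$ can be constant on all of
$\pa\Om$ only if $\Om$ is a disk. Weinberger \cite{Wein} gave a second proof, based
on the maximum principle for an auxiliary function, now called a $P$-function. His
method was carried over to degenerate operators by Garofalo and Lewis \cite{GL} and by
Fragal\`a, Gazzola and Kawohl \cite{FGK}. On ring-shaped domains, locally constant
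boundary data do not imply symmetry \cite{KS,ABM,CFM}, so a further hypothesis is
needed. Reichel \cite{Reichel} and Sirakov \cite{Sirakov} characterized radially
monotone solutions by moving planes. Agostiniani, Borghini and Mazzieri \cite{ABM}
proved symmetry for \eqref{pb}, with $p=2$, when $u$ has infinitely many maximum
points. Their method of comparison with model solutions was developed further in
\cite{Borghini,ABBM}, and Agostiniani and Bernardini \cite{AB} extended it to $1<p<2$.
Finally, Cao, Wei and Zhan \cite{CWZ} treated a large class of degenerate equations on
ring-shaped domains by Brock's continuous Steiner symmetrization \cite{Brock}, for
solutions lying strictly between their two boundary values.

We write $\umax$ for the maximum of $u$, and $\MAX$ for the set where it is attained.
The following standing hypothesis is taken from \cite{AB}.

\begin{assumptionI}
Every critical point of $u$ in $\Om$ belongs to $\MAX$.
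\end{assumptionI}

Our purpose is to give a short proof of the next theorem.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $\Om$ be ring-shaped, and let $u$ solve \eqref{pb}. If
Assumption {\rm I} holds and $|\nabla u|$ is locally constant on $\pa\Om$, then $\Si$
and $\So$ are concentric circles and $u$ is radial.
\end{theorem}

This contains the main result of \cite{AB}, Theorem 1.4 there, which assumes in
addition that $p<2$, that $\MAX$ is a smooth closed curve, and that $u$ has a
differentiable two-term expansion at this curve. The proof in \cite{AB} combines a
Pohozaev identity, the construction of models with prescribed boundary data, a
$p$-Bochner formula in a conformal metric, {\L}ojasiewicz-type inequalities, expansions
at $\MAX$ and several length bounds. Another route, which also avoids the expansion, is
to apply \cite[Theorem 1.5]{CWZ} and its proof to $u$ outside the curve and to
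$\umax-u$ inside it. That route rests on the theory of continuous symmetrization and
local symmetry. We use none of these tools, and no moving planes.

The idea is the following. Let $u_R$ be the radial solution whose maximum lies on the
circle of radius $R$. Let $\rho(x)$ be the radius, on a chosen side of that circle, at
which $u_R$ has slope $|\nabla u(x)|$. We show that
\[
P=u-u_R(\rho)
\]
solves a linear elliptic equation without zeroth order term. The set $\MAX$ cuts $\Om$
into two regions, and on the boundary of each of them $P$ takes at most two values.
By the Hopf lemma, either $P$ is constant in the region or its normal derivative never
vanishes on the adjacent component $\Gamma$ of $\pa\Om$. This derivative is a multiple
of $\kappa-1/\rho$, where $\kappa$ is the curvature of $\Gamma$. We choose $R$ so that
$1/\rho$ is the mean value of $\kappa$ on $\Gamma$. Then $P$ must be constant, and $u$
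is radial.

The splitting of $\Om$ along $\MAX$ and the comparison with the family $u_R$ come from
\cite{ABM,AB}. In those papers $u$ is matched with the model by its value, and $R$ is
determined by $\umax$ and the Neumann datum. Matching a solution with a model by its
gradient appears in Mira's index method for simply connected domains \cite{Mira}. For
$R=0$ the function $P$ is the one of \cite{Wein,GL}. Minimum principles for planar
$P$-functions are known in other settings \cite{PP,Ma}, as is the use of $P$-functions
to bound the curvature of the boundary \cite{FGK}. Our computation uses the angle of
$\nabla u$, a familiar tool in the study of planar flows (see, e.g., \cite{GXX}). What
we add is the equation for $P$ with $R$ as a free parameter, and the choice of $R$ by
total curvature.

The same equation gives the other rigidity theorems of \cite{AB}, which we do not need
for Theorem \ref{main}. The first is \cite[Theorem 1.3]{AB} without its two
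{\L}ojasiewicz-type hypotheses.

\begin{theorem}\label{disk}
Let $u$ solve \eqref{pb} and satisfy Assumption {\rm I}. Suppose that
$|\nabla u|^p\le\frac p{p-1}\umax$ on $\pa\Om\cap\overline N$ for some connected
component $N$ of $\Om\setminus\MAX$. Then $\Om$ is a disk and $u$ is radial.
\end{theorem}

The second contains \cite[Theorems 1.6 and 9.1]{AB}. Here $\nu$ is the outer unit
normal of $\Om$.

\begin{theorem}\label{levels}
Let $\Om$ be ring-shaped and let $u\in C^1(\overline\Om)$ solve $\Delta_pu=-2$, with
no critical points in $\Om$. Suppose that $(u,\pa_\nu u)=(a,\alpha)$ on $\Si$ and
$(u,\pa_\nu u)=(b,\beta)$ on $\So$, for constants satisfying one of the following:
\begin{itemize}
\item[i.] $a<b$;
\item[ii.] $a>b$ and $\alpha=0$;
\item[iii.] $0<a-b\le\frac{p-1}p\big(|\beta|^p-|\alpha|^p\big)$.
\end{itemize}
Then $\Si$ and $\So$ are concentric circles and $u$ is radial.
\end{theorem}

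Section \ref{sec:prel} lists the classical facts we use and defines $P$, and Section
\ref{sec:eq} derives its equation. The proof of Theorem \ref{main} is completed in
Section \ref{sec:rig}. Theorems \ref{disk} and \ref{levels} are proved in Section
\ref{sec:further}. We write $|\Gamma|$ for the length of a curve and $|\Om|$ for the
area of a domain.

%----------------------------------------------------------------
\section{Preliminary results}\label{sec:prel}

\subsection{Classical tools}

A smooth Jordan curve $\Gamma$ has total curvature $2\pi$, and encloses an area of at
most $|\Gamma|^2/4\pi$. Apart from this, we use three standard facts.

\begin{itemize}
\item[(A)] \emph{Regularity} \cite{Lieberman,GT}. The solution of \eqref{pb} belongs
to $C^1(\overline\Om)$. A $C^1$ solution of $\Delta_pu=-2$ is smooth wherever
$\nabla u\ne0$, and this holds up to any smooth part of the boundary on which $u$ is
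constant.

\item[(B)] \emph{Minimum principle for $\Delta_p$} \cite{Vazquez}. A solution
$u\in C^1(\overline\Om)$ of $\Delta_pu=-2$ attains its minimum only on $\pa\Om$, and
$\pa_\nu u<0$ at every minimum point.

\item[(C)] \emph{Hopf's principles} \cite[Lemma 3.4 and Theorem 3.5]{GT}. Let
$f\in C^2(N)\cap C(\overline N)$ be a nonconstant solution of
$\dv(A\nabla f)+\langle X,\nabla f\rangle=0$ in a bounded domain $N$, where $A$ and $X$
are smooth in $N$ and $A$ is symmetric and positive definite. Then $f$ attains its
maximum and its minimum only on $\pa N$. At such a point the normal derivative of $f$
is nonzero, provided that $\pa N$ is smooth nearby, $A,X,f$ are smooth up to the
boundary there, and $A$ remains positive definite.
\end{itemize}

\subsection{Model solutions}

For $R\ge0$ and $r>0$, set
\[
h(r):=\frac{R^2}r-r,\qquad
u_R(r):=\int_R^r\operatorname{sgn}\big(h(s)\big)\,|h(s)|^{\frac1{p-1}}\,ds .
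\]
Then $|u_R'|^{p-2}u_R'=h$ and
\begin{equation}\label{ode}
h'<0,\qquad h'+\frac hr=-2,\qquad
\frac{u_R''}{u_R'}=\frac{h'}{(p-1)h}\quad(r\ne R).
\end{equation}
The middle identity says that $u_R(|x|)$ solves $\Delta_pu=-2$. If $R>0$, then $h$ is a
diffeomorphism from $(0,\infty)$ onto $\R$.

\subsection{Comparison scheme}\label{scheme}

Let $N$ be a bounded domain, and let $u\in C^1(\overline N)$ solve $\Delta_pu=-2$ with
$\nabla u\neq0$ in $N$. Given a sign $\e=\pm1$ and a number $R>0$, define
\[
n:=\e\,\frac{\nabla u}{|\nabla u|},\qquad
\rho:=h^{-1}\big(\e|\nabla u|^{p-1}\big),\qquad
P:=u-u_R(\rho).
\]
For use in Section \ref{sec:further} we also allow $(\e,R)=(-1,0)$, in which case
$\rho=|\nabla u|^{p-1}$. The functions $\rho$ and $P$ are continuous functions of $u$
and $|\nabla u|$. In particular they are continuous on $\overline N$, critical points
included. By (A) they are smooth in $N$, where
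\begin{equation}\label{grad}
|\nabla u|^{p-2}\nabla u=h(\rho)\,n,\qquad
\nabla u=u_R'(\rho)\,n,\qquad
\nabla P=u_R'(\rho)\,(n-\nabla\rho).
\end{equation}

%----------------------------------------------------------------
\section{An elliptic equation for \texorpdfstring{$P$}{P}}\label{sec:eq}

We stay in the setting of Subsection \ref{scheme}. Let $\tau$ be the rotation of $n$ by
$\pi/2$, and write $f_n$ and $f_\tau$ for the derivatives of a function $f$ along $n$
and $\tau$. Put
\[
\kappa:=\dv n,\qquad
\lambda:=-\frac{h'(\rho)}{|\nabla u|^p}>0,\qquad
A:=\lambda\Big(n\otimes n+\frac1{p-1}\,\tau\otimes\tau\Big).
\]
Thus $\kappa$ is the curvature of the level curves of $u$, and $A$ is positive definite.

\begin{lemma}\label{key}
The following identities hold in $N$:
\begin{gather}
\lambda P_n=\frac1\rho-\kappa,\label{Pn}\\
\dv(A\nabla P)+\frac2{\rho\,|\nabla u|^p}\,P_n=0.\label{eqP}
\end{gather}
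If $P$ is constant, then $\rho(x)=|x-x_0|$ for some $x_0\in\R^2$, and hence
$u(x)=u_R(|x-x_0|)+P$.
\end{lemma}

\begin{proof}
Throughout, $h$, $u_R$ and their derivatives are evaluated at $\rho$. By \eqref{grad}
we have $h\,u_R'=|\nabla u|^p>0$, so that
\[
\lambda P_n=-\frac{h'}h\,(1-\rho_n),\qquad \lambda P_\tau=\frac{h'}h\,\rho_\tau .
\]
Write locally $n=(\cos\theta,\sin\theta)$. Then $\kappa=\theta_\tau$ and
$\dv\tau=-\theta_n$.

The equation for $u$ reads $\dv(h\,n)=-2$. By \eqref{ode}, this means
$h'\rho_n+h\kappa=h'+h/\rho$, that is,
\begin{equation}\label{one}
\theta_\tau-\frac1\rho=\frac{h'}h\,(1-\rho_n)=-\lambda P_n .
\end{equation}
This is \eqref{Pn}. Next, the field $u_R'\,\tau=(-\pa_2u,\pa_1u)$ is divergence free,
so $u_R''\rho_\tau=u_R'\theta_n$. By \eqref{ode} again,
\begin{equation}\label{two}
\theta_n=\frac{h'}{(p-1)h}\,\rho_\tau=\frac{\lambda}{p-1}\,P_\tau .
\end{equation}
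Together, \eqref{one} and \eqref{two} give
\[
A\nabla P=\frac n\rho-(\theta_\tau\,n-\theta_n\,\tau)
=\frac n\rho-(\pa_2\theta,-\pa_1\theta).
\]
The last field is also divergence free. Therefore, by \eqref{one} and \eqref{ode},
\[
\dv(A\nabla P)=\dv\frac n\rho
=\frac1\rho\Big(\kappa-\frac1\rho\Big)+\frac{1-\rho_n}{\rho^2}
=\frac{1-\rho_n}{\rho\,h}\Big(h'+\frac h\rho\Big)
=-\frac{2P_n}{\rho\,|\nabla u|^p},
\]
which is \eqref{eqP}.

If $P$ is constant, then $\nabla\rho=n$ by \eqref{grad}, and $\rho\nabla\theta=\tau$ by
\eqref{one} and \eqref{two}. The Jacobian matrix of the field $\rho\,n$ is then
$n\otimes\nabla\rho+\rho\,\tau\otimes\nabla\theta=n\otimes n+\tau\otimes\tau$, the
identity. Since $N$ is connected, $\rho\,n=x-x_0$ for some $x_0$.
\end{proof}

%----------------------------------------------------------------
\section{The rigidity result}\label{sec:rig}

One statement covers the regions on both sides of $\MAX$. The set $K$ in it need not be
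regular, and $\nabla u$ may vanish on $K$.

\begin{prop}\label{ring}
Let $N$ be a bounded domain whose boundary is the disjoint union of a smooth Jordan
curve $\Gamma$ and a nonempty compact set $K$. Let $u\in C^1(\overline N)$ solve
$\Delta_pu=-2$, with $\nabla u\ne0$ in $N\cup\Gamma$. Suppose that $u$ and $|\nabla u|$
are constant on each of $\Gamma$ and $K$. Let $c$ be the value of $|\nabla u|$ on
$\Gamma$, and let $\e$ be the sign for which $\e\nabla u$ points out of the region
enclosed by $\Gamma$. If
\begin{equation}\label{cond}
|\Gamma|+2\pi\e\,c^{p-1}>0,
\end{equation}
then $N$ is the region between two concentric circles, and $u$ is radial about their
centre.
\end{prop}

\begin{proof}
Let $r:=|\Gamma|/2\pi$. By \eqref{cond} we can define $R>0$ by
\[
R^2:=r\,(r+\e\,c^{p-1}).
\]
Consider $n$, $\rho$ and $P$ for these values of $\e$ and $R$. By (A), they and the
coefficients of \eqref{eqP} are smooth up to $\Gamma$, where $A$ is still positive
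definite. Since $h(r)=\e\,c^{p-1}$, we have $\rho=r$ on $\Gamma$. So \eqref{Pn} gives
\begin{equation}\label{mean}
\int_\Gamma\lambda P_n\,ds=\frac{|\Gamma|}r-\int_\Gamma\kappa\,ds=2\pi-2\pi=0 .
\end{equation}

Suppose that $P$ is not constant. By \eqref{eqP} and (C), its maximum and its minimum
are both attained on $\Gamma\cup K$. But $P$ is constant on $\Gamma$ and on $K$, so one
of these two extrema is attained at every point of $\Gamma$. By (C) again, $P_n$
vanishes nowhere on the connected curve $\Gamma$, which contradicts \eqref{mean}.

Hence $P$ is constant. By Lemma \ref{key}, $u$ is radial about a point $x_0$, and
$|x-x_0|=\rho>0$ on $\overline N$. As $\rho$ is constant on $\Gamma$ and on $K$, each of
these sets lies on a circle centred at $x_0$. The function $|x-x_0|$ has no local
extremum in $N$, so $N$ lies strictly between the two circles. Having no boundary point
there, $N$ is the whole annulus.
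\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (A) and (B), $u\in C^1(\overline\Om)$ is positive in $\Om$, and $|\nabla u|$ equals
positive constants $c_{\rm i}$ on $\Si$ and $c_{\rm o}$ on $\So$. By Assumption I, the
compact set $\{u\le t\}$ contains no critical point when $t<\umax$. The flow of
$\nabla u/|\nabla u|^2$ therefore identifies $\pa\Om\times[0,\umax)$ with
$\overline\Om\setminus\MAX$. So $\Om\setminus\MAX$ has exactly two components
$\Om_{\rm i}$ and $\Om_{\rm o}$, and
\[
\pa\Om_{\rm i}=\Si\sqcup K_{\rm i},\qquad \pa\Om_{\rm o}=\So\sqcup K_{\rm o},
\]
where $K_{\rm i}$ and $K_{\rm o}$ are nonempty compact subsets of $\MAX$. On these two
sets $u=\umax$ and $\nabla u=0$.

We check \eqref{cond} in each region. On $\Si$ we have $\e=1$, and there is nothing to
prove. On $\So$ we have $\e=-1$, and the divergence theorem and the isoperimetric
inequality give
\begin{equation}\label{flux}
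c_{\rm o}^{p-1}|\So|\le c_{\rm o}^{p-1}|\So|+c_{\rm i}^{p-1}|\Si|
=2|\Om|<\frac{|\So|^2}{2\pi}.
\end{equation}
The last inequality is strict because $\Om$ has a hole. This proves \eqref{cond}. By
Proposition \ref{ring}, each of $\Om_{\rm i}$ and $\Om_{\rm o}$ is a round annulus on
which $u$ is radial.

It remains to see that the centres agree. Let $B$ be the open disk bounded by the outer
circle of $\Om_{\rm i}$, and $B'$ the one bounded by the inner circle of $\Om_{\rm o}$.
The disk $B$ lies inside $\So$ and does not meet $\Om_{\rm o}$. Hence $B\subset B'$ and
$\MAX=\overline{B'}\setminus B$. Since $\Delta_pu=-2$, the set $\MAX$ has empty
interior, and so $B=B'$.
\end{proof}

%----------------------------------------------------------------
\section{Further rigidity results}\label{sec:further}

In this section we take $(\e,R)=(-1,0)$ in Lemma \ref{key}, so that
\[
\rho=|\nabla u|^{p-1},\qquad \lambda=|\nabla u|^{-p},\qquad
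P=u+\tfrac{p-1}p\,|\nabla u|^p .
\]

\begin{proof}[Proof of Theorem \ref{disk}]
Set $v:=\umax-u$ and $w:=\umax-P$, so that $w\le v$. The boundary of $N$ is contained in
$\pa\Om\cup\MAX$, and it meets $\MAX$ because $\Om$ is connected. We have $w=0$ on
$\MAX$, and $w\ge0$ on $\pa\Om\cap\overline N$ by hypothesis. By \eqref{eqP} and (C),
either $w\equiv0$ or $w>0$ in $N$.

Suppose that $w>0$, and let $Lf:=\dv(\rho^2A\nabla f)$. By \eqref{eqP} and \eqref{grad},
\[
Lw=-2\rho\,\langle\nabla\rho-n,A\nabla P\rangle
=-\frac{2\rho}{|\nabla u|}\,\langle\nabla P,A\nabla P\rangle\le0 .
\]
On the other hand $\rho^2A\nabla u=|\nabla u|^{p-2}\nabla u$, whence
\[
L\big(v^{1/p}\big)=\tfrac1p\,v^{\frac1p-2}\Big(2v-\tfrac{p-1}p\,|\nabla u|^p\Big)
=\tfrac1p\,v^{\frac1p-2}\,(v+w)>0 .
\]
So for $\delta>0$ the function $w-\delta v^{1/p}$ has no local minimum in $N$. It
vanishes on $\MAX$, and for small $\delta$ it is nonnegative on the compact set
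$N\cap\{u=\umax/2\}$. Hence $\delta v^{1/p}\le w\le v$ in $N\cap\{u>\umax/2\}$. This is
impossible, because $v$ takes arbitrarily small positive values there.

Thus $P\equiv\umax$, and Lemma \ref{key} gives
$u=\umax-\frac{p-1}p|x-x_0|^{p/(p-1)}$ on $\overline N$. Let $B$ be the open disk where
the right-hand side is positive. Since $0<u<\umax$ in $N$ and $u\in\{0,\umax\}$ on
$\pa N$, the set $N$ is open and closed in $B\setminus\{x_0\}$, hence equal to it. The
values of $u$ show that $x_0\in\Om$ and $\pa B\subset\pa\Om$. Therefore $\Om=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
In case i, (B) gives $\alpha<0$, and Proposition \ref{ring} applies with $N=\Om$,
$\Gamma=\Si$ and $\e=1$. In the other two cases (B) gives $\beta<0$. The proposition
then applies with $\Gamma=\So$ and $\e=-1$ as soon as $2\pi|\beta|^{p-1}<|\So|$. In case
ii this inequality follows as in \eqref{flux}, with $c_{\rm i}=0$.

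In case iii the value of $P$ on $\So$ is at least its value on $\Si$. If $P$ is constant,
Lemma \ref{key} shows that $u$ is radial about a point $x_0$, and that $|x-x_0|=\rho$ is
constant on $\Si$ and on $\So$, so we are done. Otherwise (C) gives $P_n>0$ on $\So$,
where $n=\nu$. By \eqref{Pn} this means $\kappa<|\beta|^{1-p}$, and integration over
$\So$ yields $2\pi|\beta|^{p-1}<|\So|$.
\end{proof}

%----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{AB} V. Agostiniani and C. Bernardini,
\emph{$p$-Laplace Serrin problem on planar annuli}, arXiv:2610.20861.

\bibitem{ABBM} V. Agostiniani, C. Bernardini, S. Borghini and L. Mazzieri,
\emph{On the Serrin problem for ring-shaped domains: the $n$-dimensional case},
arXiv:2505.04458.

\bibitem{ABM} V. Agostiniani, S. Borghini and L. Mazzieri,
\emph{On the Serrin problem for ring-shaped domains}, arXiv:2109.11255.

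\bibitem{Borghini} S. Borghini,
\emph{Symmetry results for Serrin-type problems in doubly connected domains},
arXiv:2110.14024.

\bibitem{Brock} F. Brock,
\emph{Continuous rearrangement and symmetry of solutions of elliptic problems},
Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.

\bibitem{CWZ} D. Cao, J. Wei and W. Zhan,
\emph{Symmetry in Serrin-type overdetermined problems}, arXiv:2506.02423.

\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira,
\emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{FGK} I. Fragal\`a, F. Gazzola and B. Kawohl,
\emph{Overdetermined problems with possibly degenerate ellipticity, a geometric
approach}, Math. Z. 254 (2006), 117--132.

\bibitem{GL} N. Garofalo and J. L. Lewis,
\emph{A symmetry result related to some overdetermined boundary value problems},
Amer. J. Math. 111 (1989), 9--33.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
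\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GXX} C. Gui, C. Xie and H. Xu,
\emph{On a classification of steady solutions to two-dimensional Euler equations},
arXiv:2405.15327.

\bibitem{KS} N. Kamburov and L. Sciaraffia,
\emph{Nontrivial solutions to Serrin's problem in annular domains}, arXiv:1902.10587.

\bibitem{Lieberman} G. M. Lieberman,
\emph{Boundary regularity for solutions of degenerate elliptic equations},
Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Ma} X.-N. Ma,
\emph{Sharp size estimates for capillary free surfaces without gravity},
Pacific J. Math. 192 (2000), 121--134.

\bibitem{Mira} P. Mira,
\emph{Overdetermined elliptic problems in topological disks}, arXiv:1610.08892.

\bibitem{PP} L. E. Payne and G. A. Philippin,
\emph{Some maximum principles for nonlinear elliptic equations in divergence form with
applications to capillary surfaces and to surfaces of constant mean curvature},
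Nonlinear Anal. 3 (1979), 193--211.

\bibitem{Reichel} W. Reichel,
\emph{Radial symmetry by moving planes for semilinear elliptic BVPs on annuli and other
non-convex domains}, in Elliptic and Parabolic Problems, Pitman Res. Notes Math. Ser.
325, Longman, 1995, 164--182.

\bibitem{Serrin} J. Serrin,
\emph{A symmetry problem in potential theory},
Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Sirakov} B. Sirakov,
\emph{Symmetry for exterior elliptic problems and two conjectures in potential theory},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 135--156.

\bibitem{Vazquez} J. L. V\'azquez,
\emph{A strong maximum principle for some quasilinear elliptic equations},
Appl. Math. Optim. 12 (1984), 191--202.

\bibitem{Wein} H. F. Weinberger,
\emph{Remark on the preceding paper of Serrin},
Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
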